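\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Conic}{\operatorname{Conic}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}

\title[Non-exact holomorphic branes and perverse sheaves]{Non-exact holomorphic Lagrangian branes and perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

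\begin{abstract}
Let $X$ be a complex manifold. For compact $X$, Jin proved that exact smooth holomorphic Lagrangian branes in $T^*X$ correspond to perverse sheaves. Working with sheaf quantizations over the Novikov ring, we prove perversity without assuming exactness, smoothness or compactness, and we compute the characteristic cycle. We then show that, for compact $X$, a smooth relatively spin holomorphic Lagrangian has a quantization as soon as the actions of its chords near infinity are bounded below. This covers every compact or tame Lagrangian, exact or not. Examples show that the lower bound cannot be relaxed to any polynomial rate of decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Nadler--Zaslow correspondence \cite{NZ}, \cite{Nadler} matches exact Lagrangian branes in a cotangent bundle $T^*X$ with constructible sheaves on $X$. When $X$ is a compact complex manifold, Jin \cite{Jin} showed that an exact brane whose underlying submanifold is holomorphic goes to a perverse sheaf, up to a shift. Exactness is a severe restriction here. It forces all periods of the holomorphic Liouville form to be purely imaginary, which fails for a general spectral curve.

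Without exactness, the natural coefficients are the Novikov field $\Lambda$ over a field $\kk$, and a Lagrangian may be obstructed. We treat both points by sheaf quantization, following \cite{Tam}, \cite{Gui}, \cite{JT} in the exact case and \cite{IK}, \cite{Ku1} in general. A \emph{brane} on $L$ is then a complete complex $\cE$ of sheaves on $X$ over the Novikov ring, whose non-conic microsupport lies in $L$, and which has a finite rank and a grading at generic points of $L$ (Definition \ref{brane}). The sheaf corresponding to the brane is its generic fiber $\cE_\Lambda=\cE\otimes\Lambda$.

By a \emph{holomorphic Lagrangian} we mean a closed complex analytic Lagrangian subset $L\subset T^*X$, possibly singular, whose closure in $\mathbb{P}(T^*X\oplus\C)$ is analytic. The last condition also holds in \cite{Jin}. It ensures that the dilates of $L$ converge to a conic Lagrangian cycle $\lim_{t\to0}[tL]$, whose support is denoted by $\Conic(L)$. The grading of a brane gives one integer for each irreducible component of $L$. Our first result is the following.

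\begin{thm}\label{main}
Let $X$ be a complex manifold, and let $L\subset T^*X$ be a holomorphic Lagrangian with irreducible components $L_i$. Let $\cE$ be a brane on $L$ of rank $r_i$ and grading $0$ along $L_i$. Then $\cE_\Lambda$ is a perverse sheaf of $\Lambda$-vector spaces, and
$$CC(\cE_\Lambda)=\sum_i r_i\,\lim_{t\to 0}\,[tL_i].$$
In particular, every brane on an irreducible $L$ gives a perverse sheaf up to a shift.
\end{thm}

It remains to decide which $L$ carry a brane. Let $X$ be compact, with a Hermitian metric. A \emph{chord of $L$ at level $R$} is a trajectory of the unit speed cogeodesic flow on $\{|\xi|=R\}$, of length $\ell>0$, whose ends both lie on $\zeta L$ for some $\zeta\in\C$ with $|\zeta|=1$. Its \emph{action} is $R\ell$. Let $\mathfrak{a}(R)\in[0,\infty]$ be the infimum of these actions. We call $L$ \emph{gapped} if $\liminf_{R\to\infty}\mathfrak{a}(R)>0$ for some metric. Compact Lagrangians are gapped, and so are those which are tame in the sense used in \cite{Jin} (Lemma \ref{tame}).

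\begin{thm}\label{exist}
Let $X$ be compact and let $L\subset T^*X$ be a smooth, connected, gapped holomorphic Lagrangian. If $\operatorname{char}\kk\neq2$, assume that $w_2(L)$ is the pullback of $w_2(X)$. Then every local system of rank $r$ on $L$ gives rise to a brane of rank $r$ on $L$, and hence to a perverse sheaf with characteristic cycle $r\lim_{t\to0}[tL]$.
\end{thm}

For $\kk=\C$, the field $\Lambda$ is abstractly isomorphic to $\C$. So for such an $L$, the cycle $\lim_{t\to 0}[tL]$ is the characteristic cycle of a regular holonomic $\mathcal{D}$-module.

One would like to drop the hypothesis at infinity. This is impossible, and the hypothesis is sharp on the polynomial scale.

\begin{thm}\label{sharp}
For every $\mu>0$ there are a smooth projective surface $X$ with a Hermitian metric and a smooth holomorphic Lagrangian $L\cong\C^2$ in $T^*X$ with the following properties. One has $\mathfrak{a}(R)\geq R^{-\mu}$ for large $R$, but no perverse sheaf over any field has singular support $\Conic(L)$. In particular, $L$ carries no brane.
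\end{thm}

All our results are stated and proved in the sheaf model. We do not prove a comparison with the Floer-theoretic functor of \cite{NZ}; for non-exact branes such a comparison is conjectured in \cite{IK}, and an integral version is proved in \cite{KPS}. We also note that \cite{Jin} allows exact Lagrangians which only have a tame perturbation, and Theorem \ref{exist} applies to these only when they are gapped. No uniqueness is claimed in Theorem \ref{exist}.

We now describe the proofs and the earlier work that they extend.

\subsection{The microlocal argument}
The test for perversity is Jin's. One intersects a strongly contracted copy of $L$ with the graph of a holomorphic differential and observes that all intersection points have the same degree. For \emph{conic} complex Lagrangians, a general theory of perverse microsheaves is developed in \cite{CKNS}. For non-exact $L$, the actions of the intersection points are defined only modulo periods, so they do not separate the points. We use instead a version of local Floer cohomology for sheaves, defined modulo a small power of the Novikov variable. Completeness then determines the answer over $\Lambda$, and also gives the constructibility of $\cE_\Lambda$.

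\subsection{The symplectic argument}
The idea of varying the phase of the holomorphic symplectic form is due to Solomon and Verbitsky \cite{SV}, who showed that holomorphic Lagrangians in a hyperk\"ahler manifold bound no holomorphic discs for a generic phase. Shende \cite{Shende} used Floer theory to attach microsheaves over $\Lambda$ to smooth Hitchin fibers, and rational Hitchin fibers are quantized over the Novikov ring in \cite{KPS}. Ike and Kuwagaki \cite{IK} quantize Lagrangians with conic ends up to a small energy, and to all energies when a bounding cochain is given. The result closest to Theorem \ref{exist} is due to Kuwagaki \cite{Ku2}. Using spectral networks, he quantizes $\zeta L$ when $\dim X=1$, $L$ is a spectral curve with suitable branching and poles, and $\zeta$ lies in a dense set of phases. Theorem \ref{exist} holds in every dimension and for every phase.

Our proof starts from the Lagrangians $(1+\sigma e)L$, $\sigma\in\R$, for a generic $e\in\C$. They form a family whose Liouville class runs over an \emph{entire line}. We thicken this family to one exact Lagrangian in a larger cotangent bundle. The infinite length of the line gives enough room to close up larger and larger pieces of it to compact embedded Legendrians. We then apply Guillermou's method \cite{Gui} of doubling a Legendrian and pushing the unwanted sheets to infinity.

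\subsection{Organization}
Section \ref{novikov} defines branes and their local Floer groups. Theorem \ref{main} is proved in Section \ref{morse} and Theorem \ref{exist} in Section \ref{construction}. Section \ref{limits} proves Theorem \ref{sharp}. It also shows that some simple perverse sheaves do not come from smooth holomorphic Lagrangians even locally, which answers a question at the end of \cite[\S5]{Jin}. The quoted results of microlocal sheaf theory are listed as (A1)--(A8) in the Appendix.

\section{Novikov sheaves and the local Floer group}\label{novikov}

\subsection{Novikov sheaves}
Let $\Lambda$ be the field of series $\sum a_jT^{c_j}$ with $a_j\in\kk$ and real exponents $c_j\to+\infty$. Let $\Lambda_0$ be its valuation ring and $\m$ the maximal ideal, and put $\m_\epsilon=\m/T^\epsilon\m$. A \emph{Novikov sheaf} on a manifold $M$ is an object of the derived category of sheaves of $\Lambda_0$-modules. All functors are derived, and $\Gamma_Z=\mathcal{H}om(\kk_Z,-)$ for locally closed $Z$.

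For a smooth real function $g$, let $\cO(g)\subset\Lambda_M$ be the subsheaf with stalks $T^{g(x)}\m$. It is flat, and $\cO(g)\otimes\cO(h)=\cO(g+h)$. Write $\cE(g)=\cE\otimes\cO(g)$. On $M\times\R_t$ put $\widetilde\cE=(\pr^*\cE)(t)$, and define
$$MS(\cE)=\{(x,\xi)\in T^*M: (x,0;\xi,1)\in SS(\widetilde\cE)\}.$$
This is Tamarkin's non-conic microsupport, transported to Novikov sheaves as in \cite{Ku1}. Since $SS(\widetilde\cE)$ is invariant under translation in $t$, the set $MS(\cE)$ determines its part in $\{\tau>0\}$, where $\tau$ is dual to $t$. The substitution $t\mapsto t+g$ and (A1) give
$$MS(\cE(g))=MS(\cE)+dg,\qquad MS(F\otimes_\kk\Lambda_0)\subset SS(F)$$
for a complex $F$ of sheaves over $\kk$. The estimates (A1) for triangles, filtered colimits, pullback and proper pushforward carry over to $MS$, because these operations commute with $\cE\mapsto\widetilde\cE$. A \emph{zero} of $\cE$ is a point $x$ with $(x,0)\in MS(\cE)$.

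We call $\cE$ \emph{complete} if $\mathcal{H}om_{\Lambda_0}(\Lambda_M,\cE)=0$. Completeness is a local property, preserved by cones, by $\Gamma_Z$ and by global sections. It holds for any object killed by a power of $T$. It is preserved by $\cE\mapsto\cE(g)$, since $\cO(g)$ locally contains a free submodule of rank one with quotient killed by a power of $T$. The element $T$ acts invertibly on the cone of the map from $\cE$ to its derived completion. So completion changes neither $MS(\cE)$ nor $\cE(g)\otimes\m_\epsilon$.

For $S\subset T^*M$, let $\Conic(S)$ be the set of limits of $(x_j,t_j\xi_j)$ with $(x_j,\xi_j)\in S$ and $t_j\to0^+$. For a holomorphic Lagrangian this agrees with the notation of the introduction.

\begin{lemma}\label{cut}
Put $S=\Conic(MS(\cE))$, and suppose that $SS(\kk_Z)\cap S$ lies in the zero section. Then, with fiberwise differences,
$$MS(\Gamma_Z\cE)\subset MS(\cE)-SS(\kk_Z),\qquad \Conic(MS(\Gamma_Z\cE))\subset S-SS(\kk_Z).$$
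\end{lemma}
\begin{proof}
For every $c>0$, the sheaf $\cO(t)$ locally contains a free submodule of rank one with quotient killed by $T^c$. Hence the cone of the natural map $\widetilde{\Gamma_Z\cE}\to\Gamma_{Z\times\R}\widetilde\cE$ has cohomology sheaves killed by $\m$. Tensoring with $\m$ gives $\widetilde{\Gamma_Z\cE}\simeq\m\otimes\Gamma_{Z\times\R}\widetilde\cE$, a filtered colimit of copies of $\Gamma_{Z\times\R}\widetilde\cE$.

By (A1), each covector in $MS(\Gamma_Z\cE)$ is therefore a limit of $\tau_j\xi_j-\eta_j$, with $\tau_j\to1$, $\xi_j\in MS(\cE)$ and $\eta_j\in SS(\kk_Z)$. If the $\xi_j$ were unbounded, normalizing would produce a nonzero covector in $S\cap SS(\kk_Z)$. This proves the first inclusion. The same argument with $\tau_j\to0^+$ deduces the second from the first.
\end{proof}

\begin{lemma}\label{deform}
Let $U\subset M$ be open and relatively compact, and let $g\geq0$ have compact support in $U$. Suppose that $s\,dg(x)\notin MS(\cE)$ for all $x\in\supp g$ and $|s|\leq2$. Then the inclusions $\cO(g)\subset\cO(0)\subset\cO(-g)$ induce isomorphisms
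$$\Gamma_c(U,\cE(g))\simeq\Gamma_c(U,\cE(0))\simeq\Gamma_c(U,\cE(-g)).$$
\end{lemma}
\begin{proof}
We have $\Gamma([a,b],\cO(t))=T^b\m$. Indeed, the quotient of $\cO(t)|_{[a,b]}$ by this constant subsheaf is, over $\kk$, a sum of sheaves $\kk_{[a,c)}$, which have no cohomology. Let $F=\widetilde{\cE_U}\otimes\kk_{\{t\geq a\}}$ with $a\ll0$. Proper base change gives
$$\Gamma(\{t\leq sg\},F)\simeq\Gamma_c(U,\cE(sg)),\qquad |s|\leq 1,$$
and restriction on the left corresponds to the inclusions on the right. By (A3), $\Gamma(\{t<sg+c\},F)$ is independent of $s$ for each $c>0$. Take the colimit as $c\to0$.
\end{proof}

\subsection{The local Floer group}
Let $K\subset M$ be compact. An \emph{isolating neighborhood} of $K$ is a relatively compact open set $U\supset K$ such that $\cE$ has no zero in $\overline U-K$. For isolating neighborhoods $U\Subset U'$, put
$$I(U,U')=\operatorname{im}\big(H^*_c(U,\cE\otimes\m_\epsilon)\to H^*_c(U',\cE\otimes\m_\epsilon)\big).$$

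\begin{lemma}\label{local}
Let $U_0\Subset U_1\Subset U_2$ be isolating neighborhoods of $K$. For all small $\epsilon>0$, the natural maps $I(U_0,U_1)\to I(U_0,U_2)\to I(U_1,U_2)$ are isomorphisms.
\end{lemma}
\begin{proof}
Choose $\chi\geq0$ with compact support in $U_2-K$ and equal to $1$ on $\overline U_1-U_0$. For small $\epsilon$, Lemma \ref{deform} applies on $U_2$ to $g=\epsilon\chi$ and $\cE\otimes\Lambda_0/T^\epsilon$. Both maps
$$\cO(g)/T^\epsilon\to\cO(0)/T^\epsilon\to\cO(-g)/T^\epsilon$$
vanish on stalks over $\overline U_1-U_0$. So the first, restricted to $\overline U_1$, factors through the subsheaf $(\m_\epsilon)_{U_0}$. The second, restricted to $U_1$, factors through the quotient $(\m_\epsilon)_{\overline U_0}$. For cohomology with coefficients in $\cE\otimes\m_\epsilon$ we conclude:
\begin{itemize}
\item[(a)] every class in $H_c^*(U_2)$ agrees on $\overline U_1$ with a class coming from $H^*_c(U_0)$;
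\item[(b)] a class in $H^*_c(U_1)$ which vanishes on $\overline U_0$ maps to zero in $H_c^*(U_2)$.
\end{itemize}
Together these show that the inclusion $I(U_0,U_2)\subset I(U_1,U_2)$ is an equality. Next choose an isolating neighborhood $U_{-1}\Subset U_0$. A class in $H_c^*(U_0)$ which dies in $H_c^*(U_2)$ vanishes on $\overline U_{-1}$. By (b) for the triple $U_{-1},U_0,U_1$, it dies in $H^*_c(U_1)$.
\end{proof}

Thus any two pairs give isomorphic graded $\Lambda_0$-modules $I(U,U')$ once $\epsilon$ is small. We call this module the \emph{local Floer group} $HF_\epsilon(\cE;K)$. Every statement about it is meant for all sufficiently small $\epsilon$. It is additive for disjoint unions of compact sets. It vanishes if there are no zeros near $K$, since then $K$ can be replaced by the empty set.

\begin{lemma}\label{props}
(1) If $\cE$ has compact support and its zeros lie in a finite set $\{x_j\}$, then $H^*(M,\cE\otimes\m_\epsilon)\cong\bigoplus_jHF_\epsilon(\cE;x_j)$.

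(2) Let $q:M\to M'$ be smooth and proper on $\supp\cE$. Suppose that over a neighborhood of $q(y)$, $\cE$ has no zero other than $y$. Then $HF_\epsilon(q_*\cE;q(y))\cong HF_\epsilon(\cE;y)$.

(3) Suppose that $\cE$ and $\cE'$ have no zero near $x$ other than $x$, and that the cone of $\cE\to\cE'$ has no zero near $x$. Then $HF_\epsilon(\cE;x)\cong HF_\epsilon(\cE';x)$.
\end{lemma}
\begin{proof}
For (1), take $U$ to contain the support. For (2), take preimages of small neighborhoods of $q(y)$, cut down to relatively compact sets away from the support. For (3), take small neighborhoods $U_0\Subset U_1\Subset U_2$ of $x$. On the cohomology of the cone, each map $H_c^*(U_j)\to H^*_c(U_{j+1})$ is zero. By the long exact sequence, a class for $\cE'$ on $U_0$ lifts to $\cE$ on $U_1$. Likewise, a class for $\cE$ on $U_0$ whose image for $\cE'$ dies on $U_1$ itself dies on $U_2$. Now apply Lemma \ref{local}.
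\end{proof}

\subsection{Comparison with the local Morse group}
Suppose that $S\subset T^*M$ is a smooth Lagrangian near a point $p$ over $x$. A \emph{test function} for $S$ at $p$ is a germ of a real function $h$ with $h(x)=0$, such that the graph of $dh$ meets $S$ transversally at $p$. The local Morse group of a complex $F$ is $M_{x,h}(F)=(\Gamma_{\{h\geq0\}}F)_x$.

\begin{lemma}\label{lens}
Let $S$ be a closed conic set containing the zero section, and let $h$ be a test function for $S$ at a point over $x$.

(1) There is a small locally closed neighborhood $Z$ of $x$ such that $SS(\kk_Z)\cap S$ lies in the zero section, and $dh+SS(\kk_Z)$ is disjoint from $S$ over $\overline Z-\{x\}$.

(2) If $SS(F)\subset S$, then $HF_\epsilon(F\otimes_\kk\cO(-h);x)\cong H^*M_{x,h}(F)\otimes_\kk\m_\epsilon$.
\end{lemma}
\begin{proof}
Use coordinates $y$ centered at $x$, and put $h_1=h+|y|^4$. By transversality, the distance from $dh(y)$ to $S$ is at least a positive multiple of $|y|$. So on a small punctured ball no convex combination of $dh$ and $dh_1$ lies in $S$. In this ball take $Z=\{h\geq-c,\ h_1<c\}$ with $c>0$ small. It lies in $\{|y|^4<2c\}$, and along its boundary $SS(\kk_Z)\subset\R_{\geq0}dh+\R_{\geq0}dh_1$. This proves (1).

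For (2), put $G=\Gamma_ZF$. It has compact support, agrees with $F$ near $x$, and satisfies $dh(y)\notin SS(G)$ for $y\neq x$. Over $\kk$ we have
$$\cO(-h)/T^\epsilon=\bigoplus_{c\in\R}T^c\,\kk_{\{-c<h\leq\epsilon-c\}}.$$
By (A3), the summand of index $c$ contributes $M_{x,h}(F)$ to the cohomology of $G\otimes\cO(-h)/T^\epsilon$ if $0<c\leq\epsilon$, and zero otherwise. Powers of $T$ act by the natural isomorphisms between these contributions. We conclude by Lemma \ref{props}(1).
\end{proof}

\subsection{Branes}
We identify the holomorphic cotangent bundle of a complex manifold with the real one by taking real parts. By Lemma \ref{lens}(2), the next definition extends the notion of a pure sheaf \cite[\S7.5]{KS} to Novikov sheaves.

\begin{definition}\label{brane}
A \emph{brane} on a holomorphic Lagrangian $L\subset T^*X$ is a complete Novikov sheaf $\cE$ on $X$ with $MS(\cE)\subset L$ and the following property. There is a smooth open set $L^\circ\subset L$, with nowhere dense analytic complement, such that for every test function $h$ at a point of $L^\circ$ over $x$,
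$$HF_\epsilon(\cE(-h);x)\cong\m_\epsilon^{\oplus r}[-d].$$
The \emph{rank} $r\geq1$ and the \emph{grading} $d$ are required to be integers depending in a locally constant way on the $2$-jet of $h$.
\end{definition}

Over an irreducible component $L_i$, the $2$-jets of test functions $\Re\varphi$ with $\varphi$ holomorphic form the complement of a hypersurface in a complex affine bundle over $L_i\cap L^\circ$. This space is connected, so $r$ and $d$ are constant on it. These constants are the rank and the grading along $L_i$ in Theorem \ref{main}.

\begin{remark}
To relate this to the exact case, let $F$ be a constructible quantization of $L$ on $X\times\R$, as in \cite{Gui}, \cite{JT}. Suppose that it vanishes for $t\ll0$ and is the pullback of a sheaf $F_+$ for $t\gg0$. For $a\gg 0$, the pushforward of $F_{\{t\leq a\}}\otimes\cO(-t)$ to $X$ is a brane by Lemmas \ref{props}(2) and \ref{lens}(2). Its generic fiber is $F_+\otimes_\kk\Lambda$.
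\end{remark}

\section{Computation of the local Morse groups of a holomorphic brane}\label{morse}

\subsection{From small energy to the Novikov field}

\begin{lemma}\label{count}
Let $\cA$ be a complete Novikov sheaf with compact support. Suppose that for some function $g$, the zeros of $\cA(g)$ lie in a finite set $\{x_j\}$, possibly empty, and that $HF_\epsilon(\cA(g);x_j)\cong\m_\epsilon^{\oplus r_j}$ in degree $0$. Then
$$\Gamma(M,\cA_\Lambda)\simeq\Gamma(M,\cA)\otimes\Lambda\simeq\Lambda^{\oplus m},\qquad m=\sum r_j.$$
\end{lemma}
\begin{proof}
Put $A=\Gamma(M,\cA(g))$. The first two complexes are both $A\otimes\Lambda$, because the support is compact. The complex $A$ is complete, and by Lemma \ref{props}(1) we have $A\otimes\Lambda_0/T^\epsilon\simeq\m_\epsilon^{\oplus m}$ for some $\epsilon>0$. The cohomology modules of $A$ are derived complete \cite{Stacks}. For $j\neq0$ the long exact sequence gives $H^j(A)=T^\epsilon H^j(A)$, so $H^j(A)=0$ by the derived Nakayama lemma. It also shows that $P=H^0(A)$ is torsion free, hence $T$-adically complete, and that $P/T^\epsilon P\cong\m_\epsilon^{\oplus m}$.

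Let $e_j\in P$ lift the element $T^{\epsilon/2}$ of the $j$-th summand, and let $P'$ be the span of the $e_j$. Then $T^{\epsilon/2}P\subset P'+T^\epsilon P$. Iterating and using completeness gives $T^{\epsilon/2}P\subset P'$. A nontrivial relation among the $e_j$ could be divided by a power of $T$ until one coefficient is a unit, and would then fail modulo $T^\epsilon$. So the $e_j$ form a basis of $P\otimes\Lambda$.
\end{proof}

\subsection{The singular support of the generic fiber}

\begin{prop}\label{SS}
If $\cE$ is complete, then $SS(\cE_\Lambda)$ lies in the union of $\Conic(MS(\cE))$ and the zero section.
\end{prop}
\begin{proof}
Let $(x_0,\xi_0)$ be outside this union, and work in coordinates. Choose a closed ball $B$ about $x_0$ and a proper closed convex cone $C$, with $\xi_0$ in its interior, such that $B\times C$ meets $\Conic(MS(\cE))$ only in the zero section. Then $MS(\cE)\cap(B\times C)$ is bounded. Let $\gamma$ be the cone of vectors on which all elements of $C$ are nonpositive.

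Consider a set $Z=(y+\operatorname{int}\gamma)\cap\{\xi_0\geq c'\}$ with closure inside $B$. We have $SS(\kk_Z)\subset B\times C$. By Lemma \ref{cut}, a zero of $(\Gamma_Z\cE)(-\kappa\xi_0)$ gives a point of $MS(\cE)$ in $B\times(\kappa\xi_0+C)$. For large $\kappa$ there is no such point. So Lemma \ref{count} gives
\begin{equation}\label{vanish}
\Gamma(M,\Gamma_Z\cE)\otimes\Lambda=0.
\end{equation}

Fix $c$ slightly smaller than $\xi_0(x_0)$, and let $x$ be near $x_0$. Put $K=(x+\gamma)\cap\{\xi_0\geq c\}$ and $K'=K\cap\{\xi_0=c\}$. For $v\in\operatorname{int}\gamma$, the sets
$$U_j=(x-v/j+\operatorname{int}\gamma)\cap\{\xi_0>c-1/j\},\qquad U_j'=U_j\cap\{\xi_0<c+1/j\}$$
form neighborhood bases of $K$ and $K'$. Since $K$ and $K'$ are compact,
$$H^*(K,K';\cE_\Lambda)=\varinjlim_jH^*(U_j,U_j';\cE)\otimes\Lambda.$$
This vanishes by (\ref{vanish}) for $Z=U_j-U_j'$. Now (A2) gives $(x_0,\xi_0)\notin SS(\cE_\Lambda)$.
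\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $S$ be the union of $\Conic(L)$ and the zero section. It is a conic complex Lagrangian, and it contains $SS(\cE_\Lambda)$ by Proposition \ref{SS}. Let $p$ be a smooth point of $S$ over $x$. Let $m_i\geq0$ be the multiplicity in $\lim_{t\to 0}[tL_i]$ of the component of $S$ through $p$. Let $h=\Re\varphi$ be a test function for $S$ at $p$, with $\varphi$ holomorphic. By (A6), it suffices to prove
\begin{equation}\label{goal}
M_{x,h}(\cE_\Lambda)\simeq\Lambda^{\oplus\sum r_im_i}\quad\text{in degree }0.
\end{equation}

Take $Z$ as in Lemma \ref{lens}(1), and put $\cA=\Gamma_Z\cE$. This sheaf is complete, has compact support, and agrees with $\cE$ on the interior of $Z$. By Lemma \ref{cut},
\begin{equation}\label{away}
dh(y)\neq0\quad\text{and}\quad dh(y)\notin\Conic(MS(\cA))\qquad\text{for }y\in\overline Z-\{x\}.
\end{equation}
Proposition \ref{SS}, applied to $\cA$, together with (A3) gives
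$$M_{x,h}(\cE_\Lambda)=M_{x,h}(\cA_\Lambda)\simeq\Gamma(X,\cA_\Lambda).$$

Choose an open ball $B$ about $x$ with closure in the interior of $Z$, and fix a large $\kappa$. By (\ref{away}), all zeros of $\cA(-\kappa h)$ lie in $B$. By conservation of intersection numbers, the graph of $d\varphi$ meets $\kappa^{-1}L_i$ over $B$ with total multiplicity $m_i$, and it does not meet it over $\partial B$. Both statements persist when a small affine function is added to $\varphi$. By Sard's theorem, we can choose the resulting function $\varphi'$ so that the graph of $\kappa\,d\varphi'$ over $B$ meets $L$ transversally and only in $L^\circ$.

There are then exactly $m_i$ intersection points on $L_i$. At each of them, the local Floer group of $\cA(-\kappa\Re\varphi')$ is $\m_\epsilon^{\oplus r_i}$ in degree $0$, and there are no other zeros. Lemma \ref{count} gives (\ref{goal}). \qed

\section{Construction of branes on gapped Lagrangians}\label{construction}

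In this section $X$ is compact and $L$ is a smooth connected holomorphic Lagrangian. We write $\lambda$ for the holomorphic Liouville form and $\theta$ for the real Liouville form of any cotangent bundle, so that $\theta=\Re\lambda$ on $T^*X$.

\subsection{Behavior near infinity}
Let $g_1$ be a $\C^*$-invariant metric on the complement of the zero section. The conical metrics of \cite{Jin} are comparable to $|\xi|\,g_1$ near infinity. Tameness of $L$ includes the following condition for such a metric: there are $\delta_L,C_L>0$ such that points of $L$ at distance $d<\delta_L$ are joined in $L$ by a path of length at most $C_Ld$.

\begin{lemma}\label{tame}
The function $|\xi|$ has no critical point on $L$ outside a compact set. If $L$ is tame, then it is gapped.
\end{lemma}
\begin{proof}
We claim that the $g_1$-angle between the radial vector field and $T_pL$ tends to $0$ as $p\to\infty$. This can be checked in charts of $X$, using the metric $|dx|^2+|d\xi|^2/|\xi|^2$. If it failed, the curve selection lemma would give an arc $(x(s),s^{-m}\xi(s))$ in $L$ along which the angle is bounded below, with $x,\xi$ analytic, $\xi(0)\neq0$ and $m>0$. But the velocity of this arc is $-m/s$ times the radial field plus a bounded vector. The claim follows, and so does the first assertion.

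The form $\theta$ is the contraction of $d\theta$ with the radial field, and $d\theta$ has $g_1$-norm $O(R)$ at level $R$. So the claim shows that $\theta|_{\zeta L}$ has norm $o(R)$. Suppose that $L$ is tame and has chords with $R\to\infty$ and $R\ell\leq1$. Their conical length $O(\sqrt R\,\ell)$ tends to zero, so their ends are joined in $\zeta L$ by paths of $g_1$-length $O(\ell)$. The resulting loops bound discs of $g_1$-area $O(\ell^2)$. Stokes' theorem gives $R\ell=o(R\ell)+O(R\ell^2)$, which is absurd.
\end{proof}

From now on, $L$ satisfies the hypotheses of Theorem \ref{exist}. Fix $R_0,\delta>0$ such that every $R\geq R_0$ is a regular value of $|\xi|$ on $L$ and satisfies $\mathfrak{a}(R)>\delta$.

\subsection{An exact Lagrangian in a larger cotangent bundle}
Since $L$ retracts onto a compact manifold with boundary, the group $\Pi\subset\C$ of periods of $\lambda|_L$ is finitely generated. Choose $e\in\C-\R$ such that
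\begin{equation}\label{generic}
\Re(e\gamma)\neq0\qquad\text{for all }\gamma\in\Pi-\{0\}.
\end{equation}
Put $E=\R\oplus(\Pi\otimes_{\mathbb{Z}}\R)$, with a Euclidean norm on the second summand. The vectors $\hat\gamma=(\Re(e\gamma),\gamma\otimes1)$ form a discrete subgroup $\hat\Pi\subset E$. Let $Q=E/\hat\Pi$, and choose $u_0\in E^*$ with $u_0(\hat\gamma)=\Re\gamma$. We write covectors on $Q$ as $u_0+u$, where $u=(\sigma,\beta)\in E^*$. On $T^*X\times T^*Q$ define
$$z=1+\sigma e,\qquad R=|\xi|/|z|.$$
As $e$ is not real, $|z|\geq c_0$ for a constant $c_0>0$.

On a tubular neighborhood of $L$, choose closed real $1$-forms $\alpha_\beta$, linear in $\beta$, such that $\int_c\alpha_\beta=\beta\big((\int_c\lambda)\otimes 1\big)$ for all loops $c$ in $L$. Let $j_u$ be the time-one flow of the vector field whose contraction with the symplectic form $\Re(z\,d\lambda)$ is $\alpha_\beta$. Where it is defined, $i_u=z\cdot j_u|_L$ is a real Lagrangian embedding. On a loop where $\lambda$ has period $\gamma$, the form $i_u^*\theta$ has period
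$$\Re(z\gamma)+\beta(\gamma\otimes 1)=(u_0+u)(\hat\gamma).$$

The map $j_u$ depends only on $z/|z|$ and $\beta/|z|$. Hence on compact subsets of $L$ it converges smoothly to the inclusion as $\beta\to0$, \emph{uniformly in $\sigma\in\R$}. Consider
$$N=\{(p,\sigma,\beta)\in L\times E^*:|\beta|<b(|p|)\},$$
where $b>0$ is continuous, nonincreasing, and constant on $[0,R_0+1]$. Then $N$ and its nonempty slices $N_u\subset L$ have the homotopy type of $L$. We regard $R=|j_u(p)|$ as a function on $N$. For small enough $b$, the maps $j_u$ are defined on $N_u$ and the following hold:
\begin{itemize}
\item[(N1)] $R$ differs from $|p|$ by less than $1$;
\item[(N2)] $R|_{N_u}$ has no critical point where $R\geq R_0$;
\item[(N3)] where $R\geq R_0$, no cogeodesic trajectory of length $\ell\in(0,\delta/R]$ has both ends on $i_u(N_u)$.
\end{itemize}
It is enough to check these over each compact part of $L$ for small $\beta$, and (N1), (N2) are then clear. If (N3) failed along a sequence with $\beta\to0$, we could rescale by $|z|$ and pass to a limit with $z/|z|\to\zeta$. A positive limiting length gives a chord of action at most $\delta$. A zero limiting length makes the Hamiltonian vector field of $|\xi|$ tangent to $\zeta L$, which gives a critical point of $|\xi|$ on $\zeta L$. Both contradict the choice of $R_0$ and $\delta$.

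On the $\Pi$-covering of $N$, choose a smooth function $f$ whose differential along each slice is $i_u^*\theta$. Write $i(p,u)=i_u(p)$. Then $i^*\theta=df+\langle y,du\rangle$ for an $E$-valued function $y$. The deck transformation $\gamma$ adds $(u_0+u)(\hat\gamma)$ to $f$, so it subtracts $\hat\gamma$ from $y$. Thus
$$\iota=(i;\,y,u_0+u):N\to T^*X\times T^*Q,\qquad G=f+\langle y,u_0+u\rangle$$
are well defined on $N$, and $\iota^*\theta=dG$. So $\iota$ is an injective exact Lagrangian immersion.

\subsection{Hamiltonians without short chords}
Choose a smooth function $\psi$ which vanishes on $(-\infty,R_0]$, satisfies $0<\psi'(R)\leq c_0\delta/R$ for $R>R_0$, and tends to $+\infty$. This is possible because $\int^\infty dR/R$ diverges, and it is here that the gap is needed. For $\nu>0$, put
$$H_\nu=\psi(R)+\frac{\sigma^2}{A(\nu)}+\frac{|\beta|^2}{B(\nu)}.$$
Let $Y_\nu$ be the Hamiltonian vector field, with $d\theta(Y_\nu,\cdot)=-dH_\nu$, and let $\phi^s_\nu$ be its flow. We also write $H_\nu$ for the pullback to $N$.

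\begin{lemma}\label{nochords}
The smooth positive functions $A$ and $B$ can be chosen so that:

(1) $\{H_\nu\leq2\nu\}\subset N$ is compact, locally uniformly in $\nu$;

(2) $H_\nu$ has no critical point on $N$ where it is positive;

(3) if $n,n'\in N$, $\nu\leq H_\nu(n)\leq2\nu$, $|s|\leq1$ and $\phi_\nu^s(\iota(n))=\iota(n')$, then $s=0$ and $n=n'$.
\end{lemma}
\begin{proof}
On $\{H_\nu\leq2\nu\}$, condition (N1) bounds $|p|$ in terms of $\nu$ alone. We choose $B(\nu)$ so that $\sqrt{2\nu B(\nu)}$ is smaller than the value of $b$ at this bound. Then (1) holds for \emph{any} choice of $A$. Statement (2) follows from (N2) where $R>R_0$, and by differentiating in $u$ where $R\leq R_0$.

The flow preserves $u$ and $R$. On $T^*X$ it is the cogeodesic flow with speed $\psi'(R)/|z|\leq\delta/R$. So (3) follows from (N3) if $R>R_0$. If $R\leq R_0$, the point of $T^*X$ does not move, and hence $n=n'$. In this case the flow translates $Q$ by
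$$v=2s\,(\sigma/A,\ \beta/B),$$
so $v\in\hat\Pi$. The two components of $v$ are bounded by $\sqrt{8\nu/A}$ and $\sqrt{8\nu/B}$. Only finitely many $\gamma\in\Pi$ satisfy $|\gamma\otimes1|\leq\sqrt{8\nu/B}$. By (\ref{generic}), we can choose $A(\nu)$ so large that $\sqrt{8\nu/A}<|\Re(e\gamma)|$ for all the nonzero ones. Then $v=0$. Since $H_\nu(n)>0$ forces $u\neq0$, we get $s=0$.
\end{proof}

\subsection{A family of compact Legendrians}
We need a Legendrian curve $\mathfrak{c}$ in $\R^3$ for the form $dw-s\,d\rho$. Its projection to the $(\rho,s)$-plane is a smooth immersed curve which comes from $\rho=-\infty$ along the axis $s=0$, makes one simple detour inside $(1,2]\times[-1,0]$, and returns to $\rho=-\infty$ along the axis. On the detour, $s$ first decreases while $\rho>3/2$, and then increases while $\rho<3/2$. Let $w=0$ on the incoming ray. Then
\begin{equation}\label{positive}
w-s\rho=-\int\rho\,ds\geq0,
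\end{equation}
and $w$ equals a constant $w_1>0$ on the outgoing ray. So $\mathfrak{c}$ is embedded, and it is disjoint from its translate by $\epsilon_0$ in the $w$-direction for any $0<\epsilon_0<w_1$.

Put $G_\nu(n,s)=G(n)+\int_0^s\theta(Y_\nu)(\phi_\nu^{s'}\iota(n))\,ds'$. By Cartan's formula, the pullback of $\theta$ under $(n,s)\mapsto\phi_\nu^s\iota(n)$ is $dG_\nu-s\,dH_\nu$. In $T^*(X\times Q)\times\R_t$, with contact form $dt+\theta$, define
$$\Sigma_\nu=\big\{\big(\phi^s_\nu\iota(n),\ \nu w-G_\nu(n,s)\big):\ n\in N,\ (\rho,s,w)\in\mathfrak{c},\ H_\nu(n)=\nu\rho\big\}.$$
On $\Sigma_\nu$ the contact form equals $\nu(dw-s\,d\rho)=0$. By Lemma \ref{nochords}(1) and (2), $\Sigma_\nu$ is a smooth family of compact immersed Legendrians without boundary. Where $\rho\leq1$, it consists of two \emph{flat sheets} over $\{H_\nu\leq\nu\}\subset N$.

If two points of $\Sigma_\nu$ have the same image in $T^*(X\times Q)$, then they have the same $\rho$, because the flow preserves $H_\nu$. They also have the same $s$ and $n$: this is clear if $\rho\leq1$, and is Lemma \ref{nochords}(3) otherwise. Hence $\Sigma_\nu$ is embedded, and it is disjoint from its translate $\Sigma_\nu'$ by $\nu\epsilon_0$ in the $t$-direction.

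\begin{lemma}\label{gauss}
The stable Gauss map $\Sigma_1\to U/O$ is homotopic to the pullback of the stable Gauss map of $L$ under $\Sigma_1\to N\to L$.
\end{lemma}
\begin{proof}
Along $L\times\{0\}$, the linear rescaling $(y,u)\mapsto(cy,u/c)$ with $c\to0$ deforms $TN$ to $TL\oplus E^*$. So $N$ has the same stable Gauss map as $L$.

Now undo the flow $\phi_1^s$ by a homotopy. Where $\rho\geq1$, the tangent plane of $\Sigma_1$ becomes
$$(TN\cap\ker dH_1)\oplus\R\,(\dot\rho\,v_0+\dot s\,Y_1),$$
where $v_0\in TN$ satisfies $dH_1(v_0)=1$ and $(\dot\rho,\dot s)$ is tangent to the plane curve. It is thus obtained from $TN$ by rotating one line through the tangent angle of that curve. The angle is a real valued function on $\Sigma_1$, with values in $\pi\mathbb{Z}$ on the flat sheets. After adding a trivial summand $\R\subset\C$, we can transfer the rotation to this summand by a homotopy which is constant on the flat sheets. There the rotation is null-homotopic, because the angle is real valued.
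\end{proof}

The Maslov class of a holomorphic Lagrangian vanishes \cite[\S5.1]{Jin}. So Lemma \ref{gauss} and our assumption on $w_2$ allow us to apply (A7) to $\Sigma_1$ and the pullback of the given local system. We obtain a small $\epsilon_0$ and a compactly supported sheaf with singular support $\Sigma_1\cup\Sigma_1'$ at infinity. By (A8), it extends to a sheaf
$$F\quad\text{on}\quad X\times Q\times\R_t\times(0,\infty)_\nu,$$
whose support is proper over $(0,\infty)$. Its singular support at infinity is the trace of the isotopy $\Sigma_\nu\cup\Sigma_\nu'$, and it is pure of rank $r$ along the trace of $\Sigma_\nu$.

\subsection{Reduction and passage to the limit}
Translation by $\hat\gamma$ changes the function $u_0$ on $E$ by a constant. So $\cO(-u_0)$ descends to $Q$, with $\hat\gamma$ acting by the corresponding power of $T$. Extend $F|_{\{\nu>1\}}$ by zero to $\nu\in\R$. Let $q$ be the projection to $X\times\R_\nu$, which is proper on the support, and put
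$$\cE'=q_*\big(F_{\{\nu>1\}}\otimes_\kk\cO(-t-u_0)\big).$$

Only covectors of $SS(F)$ with $\tau=1$ and $u=0$ contribute to $MS(\cE')$. Where $u=0$, neither $\phi_\nu^s$ nor $G_\nu$ depends on $\nu$. So on this locus the pullback of $dt+\theta$ to the family $\Sigma_\nu$ is
$$d(\nu w)-s\,d(\nu\rho)=(w-s\rho)\,d\nu.$$
Hence the coordinate $\eta$ dual to $\nu$ equals $-(w-s\rho)$ on the trace of $\Sigma_\nu$, and is smaller by $\epsilon_0$ on the trace of $\Sigma_\nu'$. Extension by zero at $\nu=1$ can only decrease $\eta$. Let
$$W=\{\nu>1,\ \psi(|\xi|)<\nu,\ |\eta|<\epsilon_0\}\subset T^*(X\times\R).$$
Only the flat sheet $w=0$ of $\Sigma_\nu$ contributes in $W$. With (\ref{positive}), we find
\begin{equation}\label{family}
MS(\cE')\subset\{\eta\leq0\},\qquad MS(\cE')\cap W\subset L\times\{\eta=0\}.
\end{equation}
Let $\pr:X\times\R\to X$ be the projection, and put $\cE''=\pr_!\cE'[1]$.

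\begin{lemma}\label{limit}
There is a morphism $\cE'\to\pr^*\cE''$ whose cone has $MS$ disjoint from $W$.
\end{lemma}
\begin{proof}
Let $*$ denote convolution in $\nu$ with proper supports. Convolving $\cE'$ with the exact sequence
$$0\to\kk_\R\to\kk_{(-\infty,0]}\oplus\kk_{[0,\infty)}\to\kk_{\{0\}}\to0$$
gives a morphism $\cE'\to\pr^*\cE''$. Its fiber is the colimit, as $a\to\infty$, of $\cE'*\kk_{(-a,0]}\oplus\cE'*\kk_{[0,a)}$. Since $W$ is open, it suffices to show that these summands have $MS$ disjoint from $W$.

We let $a$ vary. On $\R_v\times\R_a$ put $K^-=\kk_{\{-a<v\leq0\}}$ and $K^+=\kk_{\{0\leq v<a\}}$. In dual coordinates $(\eta,a^*)$, we have $SS(K^\pm)\subset\{|a^*|\leq\pm\eta\}$. The convolutions $\cG^\pm=\cE'*K^\pm$ on $X\times\R_\nu\times\R_a$ are proper pushforwards of external products. By (A1), the inequality $|a^*|\leq\pm\eta$ holds on all of $SS(\widetilde{\cG^\pm})$. Moreover, for each point of $MS(\cG^\pm)$ there is a $v$ with $\pm v\geq0$ such that $(x,\xi,\nu-v,\eta)\in MS(\cE')$.

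It follows that $\eta=0$, and hence $a^*=0$, on $MS(\cG^\pm)\cap(W\times T^*\R_a)$. For $\cG^+$ this uses the first inclusion in (\ref{family}). For $\cG^-$ it uses the second, and the fact that $W$ is preserved when $\nu$ increases. By involutivity (A4), applied to $\widetilde{\cG^\pm}$, this part of the microsupport is invariant under translation in $a$. But $\cG^\pm=0$ for $a<0$, so it is empty. Finally, the slices $a=\mathrm{const}$ are non-characteristic because $|a^*|\leq|\eta|$, and the claim follows by restriction.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Let $\cE$ be the derived completion of $\cE''$. We check Definition \ref{brane} with $L^\circ=L$, and we may compute with $\cE''$ in place of $\cE$. For any $(x,\xi)$, the point $(x,\xi,\nu,0)$ lies in $W$ when $\nu$ is large. So Lemma \ref{limit} and (\ref{family}) give $MS(\cE'')\subset L$.

Let $h$ be a test function at $p\in L$ over $x$. Choose $\nu_1>\max(1,\psi(|p|))$, and put $h^+=h+(\nu-\nu_1)^2$. On $J=[\nu_1-1,\nu_1+1]$ we have $\Gamma(J,\cO(-(\nu-\nu_1)^2))=\m$, because the quotient by $\m$ is a sum of constant sheaves on half-open intervals. So $\cE''(-h)$ is the pushforward of $(\pr^*\cE'')(-h^+)\otimes\kk_{X\times J}$, and the latter has no zeros over $\partial J$. Applying parts (2), (3) and again (2) of Lemma \ref{props}, we get
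\begin{align*}
HF_\epsilon(\cE''(-h);x)&\cong HF_\epsilon\big((\pr^*\cE'')(-h^+);(x,\nu_1)\big)\\
&\cong HF_\epsilon\big(\cE'(-h^+);(x,\nu_1)\big)\\
&\cong HF_\epsilon\big(F\otimes_\kk\cO(-h^+-t-u_0);\hat x\big).
\end{align*}
Here $\hat x$ is the base point of the point of the flat sheet $w=0$ given by $(p,0)\in N$ and $\nu=\nu_1$. By the computation leading to (\ref{family}), it is the only possible zero over a neighborhood of $(x,\nu_1)$.

Near the corresponding covector, $SS(F)$ is the product of the cone over the Legendrian lift of $N$ and the zero section in $\nu$. The function $u$ is a submersion on $N$ with zero fiber $L$, and the graph of $dh$ is transverse to $L$. Hence $h^++t+u_0$ is, up to a constant, a test function for $SS(F)$. By Lemma \ref{lens}(2) and (A5), the last group is $\m_\epsilon^{\oplus r}$ in a single degree, and this degree is locally constant in the $2$-jet of $h$.

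So $\cE$ is a brane of rank $r$. We shift it to have grading $0$ and apply Theorem \ref{main}. \qed

\section{Some limitations}\label{limits}

\subsection{Proof of Theorem \ref{sharp}}
Fix an odd integer $k\geq5$ with $3/(k-3)<\mu$. Let $C\subset\C^2$ be the curve parametrized by $w\mapsto(w^2,w^k)$. Blow up $\mathbb{P}^2$ at infinity until the closure $\overline C$ is smooth at its point $w=\infty$, and call the resulting surface $X$. Put
$$L=\{(w^2,w^k;\xi_1,\xi_2):\ 2\xi_1+kw^{k-2}\xi_2=3w\}\subset T^*\C^2\subset T^*X.$$
The parametrization by $(w,\xi_2)\in\C^2$ is injective and proper over $\C^2$. It is an immersion even at $w=0$, where $\partial\xi_1/\partial w=3/2$. We have $\lambda|_L=d(w^3)$, so $L$ is Lagrangian. Near the point $w=\infty$, choose coordinates $(y_1,y_2)$ on $X$ with $\overline C=\{y_2=0\}$ and $y_1=1/w$ on $\overline C$. With dual coordinates $\eta_1,\eta_2$,
\begin{equation}\label{end}
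L=\{y_2=0,\ \eta_1=-3y_1^{-4}\}
\end{equation}
there. So $L$ is a closed algebraic submanifold of $T^*X$.

\emph{Step 1. There is no perverse sheaf.}
The dilate $tL$ has equation $2\xi_1+kw^{k-2}\xi_2=3tw$. Thus $\Conic(L)$ is the conormal bundle over $C-\{0\}$, and its fiber over $0$ is the line $\xi_1=0$. In particular, it contains no nonzero multiple of $dx_1$ over $\C^2$.

Suppose that $P$ is perverse with $SS(P)=\Conic(L)$. On $C-\{0\}$ it is $\mathcal{V}[1]$, for a local system $\mathcal{V}$ of rank $r\geq1$. The map $x_1:C\to\C$ is finite of degree two, and by (A1) the pushforward of $P|_{\C^2}$ under $x_1$ is locally constant. Hence the stalk $H^{-1}(P)_0$ has dimension $2r$. But the costalk of $P$ at $0$ vanishes in negative degrees. So $H^{-1}(P)_0$ injects into the sections of $\mathcal{V}$ on a punctured neighborhood of $0$ in $C$. This neighborhood is connected, which gives $2r\leq r$, a contradiction. By Theorem \ref{main}, there is no brane on $L$.

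\emph{Step 2. The chord estimate.}
Choose the metric to be Euclidean in the coordinates $x$ near $0$ and in the coordinates $y$ near $w=\infty$. We need only consider chords of length $\ell\leq\ell_0$, for a fixed small $\ell_0$, at a large level $R$. Over a compact part of $C-\{0\}$, the covectors of $L$ are bounded on $TC$. A geodesic starting there is therefore almost normal to $C$, and it does not return to $\overline C$ within length $\ell_0$. The remaining chords lie in the two flat charts, where the covector is constant along a chord.

In the chart (\ref{end}), the two ends have distinct values of $y_1$ with equal fourth powers. So $\ell\geq|y_1|$, and $R\ell\geq3|y_1|^{-3}\geq1$.

In the chart at $0$, let the ends have parameters $w\neq w'$, and let $m=\max(|w|,|w'|)$, which is small. We write $\lesssim$ for inequalities up to a constant depending only on $k$. Subtracting the equations of $L$ at the two ends gives
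$$3(w-w')=k\,\xi_2\,(w^{k-2}-w'^{\,k-2}),\qquad\text{so}\qquad 1\lesssim Rm^{k-3}.$$
Hence $|\xi_1|\lesssim m+Rm^{k-2}\lesssim Rm^{k-2}$. Also $\ell\lesssim m|w-w'|$, and therefore
$$|w^2-w'^{\,2}|=\ell\,|\xi_1|/R\lesssim m^{k-1}|w-w'|.$$
So $|w+w'|\lesssim m^{k-1}$. As $k$ is odd and $m$ is small, this gives $\ell\geq|w^k-w'^{\,k}|\geq m^k$. We conclude that
$$R\ell\geq Rm^k\gtrsim R^{-3/(k-3)}.$$
Thus $\mathfrak{a}(R)\geq R^{-\mu}$ for large $R$. \qed

\subsection{The converse problem}
If singular Lagrangians are allowed, every perverse sheaf $P$ over $\kk$ occurs in Theorem \ref{main} after extension of scalars. Indeed, $P\otimes_\kk\Lambda_0$ is complete because $P$ is constructible, and it is a brane on $SS(P)$ by Lemma \ref{lens}(2). Jin speculates in \cite[\S5.3]{Jin} that smooth holomorphic Lagrangians suffice locally for indecomposable perverse sheaves. The characteristic cycle formula, in the form of Theorem \ref{main} or of \cite[\S5.2]{Jin}, rules this out.

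\begin{prop}
Let $P$ be the intersection complex of the cone $D\subset\C^4$ of $2\times2$ matrices of rank at most one. Over no neighborhood of $0$ is $CC(P)$ of the form $\sum r_i\lim_{t\to 0}[tL_i]$ with $r_i\geq1$ and $L=\bigcup L_i$ a smooth holomorphic Lagrangian.
\end{prop}
\begin{proof}
The sheaf $P$ is the pushforward of the shifted constant sheaf from the small resolution $\{(A,l):l\in\mathbb{P}^1,\ \operatorname{im}A\subset l\}$. By (A1), its singular support over $0$ contains only matrices of rank at most one. So $CC(P)=[S]$, where $S$ is the conormal variety of $D$. Its points are the pairs $(a\,v\otimes w,\ b\,v^\perp\otimes w^\perp)$, so $S$ is the cone over the Segre variety $V=(\mathbb{P}^1)^3$. This cone is normal. By the K\"unneth formula, all twists of the structure sheaf and of the tangent sheaf of $V$ have $H^1=0$. So $S$ is rigid at its vertex, by Schlessinger's criterion \cite{Sch}.

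Suppose that $L$ exists, and let $\mathcal{L}\subset T^*\C^4\times\C$ be the closure of the family $tL$, $t\neq0$. Near the vertex, the fiber of $\mathcal{L}$ at $t=0$ is generically reduced, and its reduction $S$ is normal. By Hironaka's lemma \cite[5.12.8]{EGA}, this fiber is reduced. So $\mathcal{L}$ is a flat deformation of the germ of $S$ with smooth general fiber, which contradicts rigidity.
\end{proof}

\appendix

\section{Results from microlocal sheaf theory}

We use unbounded derived categories. The microlocal results of \cite{KS} extend to them by \cite{RS}; see also \cite[\S2]{JT}. The singular support of a Novikov sheaf is that of the underlying complex over $\kk$.

\medskip\noindent\textbf{(A1)} \emph{Functorial estimates} \cite[\S\S5.1, 5.4, Corollary 6.4.5]{KS}. The singular support of a cone, or of a filtered colimit, lies in the closure of the union of the singular supports of the terms. One has $SS(F\boxtimes G)\subset SS(F)\times SS(G)$. Under non-characteristic pullback, $SS$ is contained in the pullback of $SS$, with equality for a submersion. If $q$ is proper on $\supp F$, every $\xi\in SS(q_*F)$ satisfies $q^*\xi\in SS(F)$ at some point of the fiber. In coordinates, every point of $SS(\mathcal{H}om(G,F))$ over $x$ is a limit of differences $\xi_j-\eta_j$, where $\xi_j\in SS(F)$ and $\eta_j\in SS(G)$ have base points tending to $x$.

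\medskip\noindent\textbf{(A2)} \emph{The cone criterion} \cite[Proposition 5.1.1]{KS}. In a vector space, let $\gamma$ be a closed convex cone with $\gamma-\{0\}\subset\{\xi_0<0\}$, and let $c<\xi_0(x_0)$. Suppose that for all $x$ near $x_0$, restriction from $(x+\gamma)\cap\{\xi_0\geq c\}$ to $(x+\gamma)\cap\{\xi_0=c\}$ is an isomorphism on the cohomology of $F$. Then $(x_0,\xi_0)\notin SS(F)$.

\medskip\noindent\textbf{(A3)} \emph{Non-characteristic deformation} \cite[Propositions 2.7.2, 5.4.17]{KS}. We use two cases. First, let $F$ be on $M\times\R$, and let $g\geq0$ be a compactly supported function on $M$. If $(x,sg(x)+c;-s\,dg(x),1)\notin SS(F)$ for $x\in\supp g$ and $|s|<2$, then the restriction maps between the complexes $\Gamma(\{t<sg+c\},F)$, $|s|<2$, are isomorphisms.

Second, let $G$ have compact support, let $h(x)=0$, and suppose that $dh(y)\notin SS(G)$ for $y\neq x$. Then $\Gamma_c(\{a<h\leq b\},G)$ is $M_{x,h}(G)$ if $a<0\leq b$, compatibly with changes of $a$ and $b$, and it is zero otherwise. In particular, $\Gamma(M,G)\simeq M_{x,h}(G)$.

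\medskip\noindent\textbf{(A4)} \emph{Involutivity} \cite[Proposition 6.5.2, Theorem 6.5.4]{KS}. If a smooth function on an open set $\Omega\subset T^*M$ vanishes on $SS(F)\cap\Omega$, then $SS(F)\cap\Omega$ is a union of its Hamiltonian trajectories.

\medskip\noindent\textbf{(A5)} \emph{Pure sheaves} \cite[\S7.5]{KS}. Along a connected smooth Lagrangian open part of $SS(F)$, the groups $H^*M_{x,h}(F)$ for test functions $h$ agree up to a shift, and the shift is locally constant in the $2$-jet of $h$. If they have dimension $r$ and lie in a single degree, $F$ is \emph{pure of rank $r$} there.

\medskip\noindent\textbf{(A6)} \emph{Perverse sheaves} \cite[Theorems 8.5.5, 10.3.12]{KS}, \cite{GM}. Suppose that $SS(F)$ lies in a closed conic complex Lagrangian $S$. Then $F$ is locally constant along the strata of a complex Whitney stratification, and by stratified Morse theory each stalk is a finite extension of shifts of local Morse groups. Suppose moreover that at a generic point of each component of $S$, the group $M_{x,\Re\varphi}(F)$ for a holomorphic test function is finite dimensional and lies in degree $0$. Then $F$ is constructible and perverse, and these dimensions are the multiplicities in $CC(F)$.

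\medskip\noindent\textbf{(A7)} \emph{Doubling} \cite[Parts 10, 11]{Gui}. Let $\Sigma\subset T^*M\times\R$ be a compact embedded Legendrian without boundary. Suppose that its Maslov class vanishes, as does the image in $H^2(\Sigma,\kk^\times)$ of its relative second Stiefel--Whitney class. Both classes are determined by the stable Gauss map $\Sigma\to U/O$. Then $\Sigma$ carries a pure microsheaf of rank one, which may be tensored with any local system of finite rank. For small $\epsilon_0>0$, the result is represented along $\Sigma$ by a bounded complex on $M\times\R$ with compact support, whose singular support at infinity is the union of $\Sigma$ and its translate by $\epsilon_0$. The construction in \cite{Gui} assumes that $\Sigma\to M$ is finite. This is arranged by a small Hamiltonian isotopy of $T^*M$, which is undone afterwards by (A8).

\medskip\noindent\textbf{(A8)} \emph{Isotopies} \cite{GKS}. Let $\Sigma_\nu$, $\nu>0$, be an isotopy of compact embedded Legendrians in the cosphere bundle of a manifold $M$. It extends to a contact isotopy which is compactly supported on compact time intervals. Quantizing this isotopy extends any bounded, compactly supported sheaf with singular support $\Sigma_1$ at infinity to a locally bounded sheaf on $M\times(0,\infty)$. The extension has support proper over $(0,\infty)$, and its singular support at infinity is the Legendrian trace of the isotopy. Purity and rank are preserved.

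\end{document}
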